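\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb,mathtools,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}
\DeclarePairedDelimiter\ceil{\lceil}{\rceil}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bx}{\mathbin{\square}}

\title{Linking exponentially many terminals in cubical polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$k$-linked, cube, cubical polytope, separator, disjoint paths}
\subjclass[2020]{Primary 52B05; Secondary 05C40, 52B12}

\begin{document}

\begin{abstract}
A set of vertices in a graph is linked if, however its members are paired, the pairs can be joined by disjoint paths. Bui, Pineda-Villavicencio and Ugon proved that, for $d\ne3$, any $d+1$ vertices of a cubical $d$-polytope are linked. Larger sets may fail to be linked because a small separator encloses them.

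We show that there is no other obstruction until the set has about $2^{d+1}/d$ vertices. A set $X$ of at most $(2-o(1))2^d/d$ vertices of a cubical $d$-polytope is linked, unless fewer than $|X|$ vertices separate it from half of a facet. The constant $2$ is best possible. We deduce that a cubical $d$-polytope of minimum degree $\delta\le(2-o(1))2^d/d$ is $\floor{(\delta+1)/2}$-linked, and for $d\ge17$ we determine exactly when $d-1$ pairs of vertices can be linked.
\end{abstract}
\maketitle

\section{Introduction}

A $d$-polytope is {\it cubical} if each of its facets is combinatorially a cube. Graph-theoretical terms applied to a polytope $P$ refer to its graph $G(P)$, and disjoint paths are always vertex-disjoint.

Let $X$ be a set of vertices of a graph, the {\it terminals}. We call $X$ {\it linked} if, whichever disjoint pairs $\{s_1,t_1\},\ldots,\{s_k,t_k\}$ are selected from $X$, there are disjoint $s_i-t_i$ paths with no inner vertex in $X$. A graph on at least $2k$ vertices is {\it $k$-linked} if all its $2k$-sets of vertices are linked.

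Simplicial $d$-polytopes are $\floor{(d+1)/2}$-linked by a theorem of Larman and Mani \cite{LM}, and so is the $d$-cube for $d\ne3$, by a theorem of M\'esz\'aros \cite{Mes}. Bui, Pineda-Villavicencio and Ugon \cite{BPU} extended the latter result to all cubical $d$-polytopes with $d\ne3$. They asked whether a cubical polytope of minimum degree $\delta\ne3$ must be $\floor{(\delta+1)/2}$-linked \cite[Question~1]{BPU}. Some bound on $\delta$ is needed here, since there are cubical $d$-polytopes with $\delta>2^{d-1}$ that have a separator of $2^{d-1}$ vertices \cite[Sec.~1]{BPUconn}.

The bound $\floor{(d+1)/2}$ is tight for a local reason: $d$ terminals can surround another one. A cubical $d$-polytope has at least $2^d$ vertices, so one may hope to link far more terminals once such enclosures are excluded. Say that a set $X$ of vertices of a cubical polytope is {\it confined} if some set of fewer than $|X|$ vertices separates $X$ from at least half of the vertices of some facet. By Menger's theorem, $X$ is unconfined precisely when it can be sent into any half of any facet along $|X|$ disjoint paths, with no control over which terminal goes where. Our main result determines asymptotically how far this unpaired condition guarantees paired linkages.

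\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ and all sufficiently large $d$, the following hold.
\begin{enumerate}[(i)]
\item In every cubical $d$-polytope, every unconfined set of at most $(2-\varepsilon)2^d/d$ vertices is linked.
\item The $d$-cube has an unconfined set of at most $(2+\varepsilon)2^d/d$ vertices that is not linked.
\end{enumerate}
\end{theorem}

Confined sets with few vertices can be described completely. This leads to two results, each of which contains the theorem of \cite{BPU} for $d\ge17$. The first answers the question above, for both parities of $\delta$, whenever $\delta<m(d)$.

\begin{theorem}\label{thm:degree}
There is a function $m(d)=(2-o(1))2^d/d$, with $m(d)\ge3\cdot2^{\floor{(d-9)/2}}$ for $d\ge17$, such that every cubical $d$-polytope with $d\ge17$ and minimum degree $\delta$ is $\floor{\min\{\delta+1,m(d)\}/2}$-linked.
\end{theorem}

\begin{theorem}\label{thm:exact}
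Let $d\ge17$ and $k\le d-1$. Then $k$ disjoint pairs of terminals in a cubical $d$-polytope can be joined by disjoint paths if and only if every terminal is adjacent to its partner or to a nonterminal. This is false for $k=d$.
\end{theorem}

Thanks to the constant in Theorem~\ref{thm:main}, the next statement needs no hypothesis on the number of terminals. It applies, for instance, to a whole Hamming code.

\begin{corollary}\label{cor:code}
For large $d$, every set of vertices of the $d$-cube with pairwise distances at least three is linked.
\end{corollary}

The model for Theorem~\ref{thm:main} is the lemma of Robertson and Seymour \cite{RS} that $2k$ terminals are linked if no smaller set separates them from a branch set of a given $K_{3k}$-minor. The $d$-cube has complete minors of order about $2^{d/2}$ \cite{CS} and too few edges for much larger ones, so that method stops at $2^{(1/2+o(1))d}$ terminals. Our explicit bound for $d\ge17$ rests on the same complete minors. Benjamini, Kalifa and Tzalik \cite{BKT} link a constant times $2^d/d$ vertices of the cube, but these vertices are specially placed; see also Hogan et al.\ \cite{Hog}, who bound the minors of the cube by a volume count of the kind used for part (ii).

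Our proof has two parts. We first show that the terminals can reach one face while leaving many parallel faces almost untouched (Lemma~\ref{lem:clear}). We then fill what remains of those faces almost completely with disjoint paths (Proposition~\ref{prop:ports}). For this we start from Valiant's routing through random intermediate vertices \cite{Val}, cut the routes into short pieces, and move the pieces apart by means of a matching theorem of Delcourt and Postle \cite{DP}.

We obtain nothing new for $d\le16$, and we do not settle the question of \cite{BPU} for $m(d)\le\delta\le2^{d-1}$. The first of these limitations suggests the following.

\begin{question}
What is the least dimension from which Theorem~\ref{thm:exact} holds?
\end{question}

\section{Preliminary results}

A set $S$ {\it separates} $A$ from $B$ if every path with one end in $A$ and the other in $B$ has a vertex in $S$. We identify a component of a graph with its vertex set. The set of vertices outside $A$ with a neighbour in $A$ is denoted by $N(A)$. It satisfies the familiar inequality
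\begin{equation}\label{eq:submod}
|N(A\cap B)|+|N(A\cup B)|\le|N(A)|+|N(B)|.
\end{equation}

The graph $Q_n$ of the $n$-cube has vertex set $\F_2^n$, and the edge from $x$ to $x+e_a$ has {\it direction} $a\in[n]:=\{1,\ldots,n\}$. A {\it geodesic} is a shortest path. In a Cartesian product $Q_n\bx\Gamma$, the copy of $Q_n$ at a vertex $\gamma$ of $\Gamma$ is the {\it layer} $\gamma$.

We need three known tools. The first is a standard consequence of Harper's isoperimetric theorem.

\begin{theorem}[\cite{Har}]\label{thm:harper}
There is a constant $c_0$ such that $|A|\le c_0\sqrt n\,|N(A)|$ for every set $A$ of at most $2^{n-1}$ vertices of $Q_n$.
\end{theorem}

The second is Chernoff's bound, whose usual proof uses only conditional expectations.

\begin{lemma}\label{lem:chernoff}
Let $Y_1,\ldots,Y_N$ be random variables with values in $[0,b]$. Suppose that $\mathbb E(Y_i\mid Y_1,\ldots,Y_{i-1})\le\lambda_i$, for constants $\lambda_i$ with sum at most $\lambda$. Then, for $0<\eta\le1$, the probability that $\sum Y_i>(1+\eta)\lambda$ is at most $\exp(-\eta^2\lambda/(3b))$.
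\end{lemma}

The third is the bipartite matching theorem of Delcourt and Postle, in the case with no forbidden submatchings. It descends from Kahn's theorem on list colouring \cite{Kahn}.

\begin{theorem}[\cite{DP}]\label{thm:DP}
For all $\ell\ge2$ and $\beta,\eta>0$, the following holds for all large $M$. Let $H$ be a hypergraph, possibly with repeated edges, and let $A\subseteq V(H)$. Suppose that
\begin{enumerate}[(i)]
\item every edge has at most $\ell$ vertices, exactly one of them in $A$;
\item vertices in $A$ have degree at least $(1+\eta)M$, and the other vertices have degree at most $M$; and
\item any two vertices lie together in at most $M^{1-\beta}$ edges.
\end{enumerate}
Then some set of pairwise disjoint edges covers $A$.
\end{theorem}

\begin{remark}\label{rmk:cubical}
Let $P$ be a cubical $d$-polytope with $d\ge3$. Two vertices that share a proper face are opposite vertices of the smallest such face. Each edge lies in at least $d-1$ two-dimensional faces, as in any $d$-polytope. The graph $G(P)$ is bipartite, since the boundaries of the 2-faces generate its cycle space \cite[Prop.~2.1]{BC}.
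\end{remark}

\section{The cube}

\subsection{Connectivity of the cube}

\begin{lemma}\label{lem:giant}
For every $S\subseteq V(Q_n)$, the number of vertices of $Q_n$ outside a largest component of $Q_n-S$ is at most $(n+1)|S|$. It is also $O(\sqrt n\,|S|)$.
\end{lemma}

\begin{proof}
Join each ordered pair of vertices by the geodesic whose directions increase. A vertex lies on at most $(n+1)2^n$ of these paths. Hence, for some $x$, at most $(n+1)|S|$ of the paths starting at $x$ meet $S$, and the first bound follows.

If some component has at least $2^{n-1}$ vertices, apply Theorem~\ref{thm:harper} to the union of the others. If not, apply it to a union of components having between $(2^n-|S|)/3$ and $2^{n-1}$ vertices. Either way we obtain the second bound.
\end{proof}

Call a number $m$ {\it small} for $Q_n$ if, whenever $|S|\le m$, some component of $Q_n-S$ has more than $\frac78 2^n$ vertices. This is the {\it main component}. For fixed $C$ and large $n$, Lemma~\ref{lem:giant} shows that $C2^n/n$ is small, and that in this range the main component misses only $o(2^n)$ vertices.

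Let $G$ be a graph with a subgraph $Q\cong Q_n$. If $S\subseteq V(G)$ and $|S|$ is small, let $D(S)$ be the component of $G-S$ that contains the main component of $Q-S$. Let $X\subseteq V(G)$, with $|X|$ small. A {\it cut} for $X$ is a set $S$ with $|S|\le|X|$ and $X\cap D(S)=\emptyset$; the set $X$ itself is one. We say that $X$ {\it escapes to $Q$} in $G$ if no cut has fewer than $|X|$ vertices.

If $G$ contains $Q_n\bx\Gamma$ with $\Gamma$ connected, then all layers define the same $D(S)$, because the main components of two adjacent layers are joined by an edge.

\begin{lemma}\label{lem:uncross}
Among the cuts for $X$ of minimum cardinality there is one, $S$, such that $D(S)\subseteq D(S')$ for every other such cut $S'$. It is unique, and $S=N(D(S))$.
\end{lemma}

\begin{proof}
Let $\kappa$ be the minimum cardinality. If $S$ is a cut then so is its subset $N(D(S))$, so every minimum cut satisfies $S=N(D(S))$. Let $S_1,S_2$ be minimum cuts and put $D_i:=D(S_i)$. The set $D_1\cup D_2$ is connected and avoids $X$, and so $|N(D_1\cup D_2)|\ge\kappa$. By \eqref{eq:submod}, the set $S_3:=N(D_1\cap D_2)$ has at most $\kappa$ vertices. Now $D_1\cap D_2$ is a union of components of $G-S_3$ and contains more than half of $Q$. Thus $D(S_3)\subseteq D_1\cap D_2$, and $S_3$ is a minimum cut. A minimum cut $S$ with $D(S)$ minimal is therefore as required.
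\end{proof}

The paths along which $X$ escapes may be long. The next lemma shows that the damage they must do to a layer is nevertheless enclosed by only $|X|$ vertices.

\begin{lemma}\label{lem:clear}
Let $\Gamma$ be a connected graph consisting of a vertex $\gamma_0$ and $g\ge1$ other vertices, and let $G$ contain $Q_n\bx\Gamma$. Suppose that $X$ escapes to the layer $\gamma_0$ in $G$, and that $g|X|$ is small for $Q_n$. Then there is a set $Z\subseteq V(Q_n)$ with $|Z|\le g|X|$ and the following property. If $\Omega$ is the main component of $Q_n-Z$, then the graph
\[G':=G-\bigl(\Omega\times(V(\Gamma)\setminus\{\gamma_0\})\bigr)\]
contains $X$, and $X$ escapes to the layer $\gamma_0$ in $G'$.
\end{lemma}

\begin{proof}
{\bf Suppose first that $g=1$.} Let $Q$ be the layer $\gamma_0$ and $Q'$ the other layer. For a set $W$ with $X\cap V(Q')\subseteq W\subseteq V(Q')$, put $G_W:=G-(V(Q')\setminus W)$. Choose $W$ minimal such that $X$ escapes to $Q$ in $G_W$. Cuts and the sets $D(\cdot)$ now refer to $G_W$. Let $S$ be the cut given by Lemma~\ref{lem:uncross}; then $|S|=|X|$.

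We claim that $W\cap D(S)=\emptyset$. The set $D(S)$ contains no terminal, so let $w\in W\setminus X$. By minimality, $X$ has a cut of fewer than $|X|$ vertices in $G_W-w$. Adding $w$ to it gives a minimum cut $S_w$ in $G_W$. Since $w\notin D(S_w)$ and $D(S)\subseteq D(S_w)$, the claim follows.

Let $Z$ consist of those vertices of $Q_n$ whose copy in $Q$ or in $Q'$ belongs to $S$. The copy of $\Omega$ in $Q$ is connected, avoids $S$ and contains most of $Q$, so it lies in $D(S)$. If the copy in $Q'$ of a vertex of $\Omega$ belonged to $W$, it would be a vertex of $G_W-S$ adjacent to $D(S)$, contrary to the claim. Hence $G_W$ is a subgraph of $G'$, and $X$ escapes in $G'$ as well.

{\bf Now let $g$ be arbitrary.} List the vertices of $\Gamma$ as $\gamma_0,\ldots,\gamma_g$ so that each $\gamma_i$ with $i\ge1$ has an earlier neighbour. For $i=g,\ldots,1$ in turn, apply the first case with the layer $\gamma_i$ as $Q'$ and an earlier adjacent layer as $Q$, and delete from the layer $\gamma_i$ the resulting main component $\Omega_i$ of $Q_n-Z_i$. This is legitimate, because at that moment the layers $\gamma_0,\ldots,\gamma_i$ are intact and define the same sets $D(\cdot)$. Finally put $Z:=Z_1\cup\cdots\cup Z_g$ and note that $\Omega\subseteq\Omega_i$ for every $i$.
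\end{proof}

\subsection{Linkedness of a damaged cube}

The aim of this subsection is the following result.

\begin{proposition}\label{prop:ports}
Let $0<\varepsilon<1$ and $C\ge1$, and let $\Gamma$ be a connected graph with $g$ vertices, one of which is $\gamma_1$. There is $\alpha>0$ such that the following holds for all large $n$. Let $Z\subseteq V(Q_n)$ with $|Z|\le C2^n/n$, and let $\Omega$ be the main component of $Q_n-Z$. Then there are at least $(1-\varepsilon)2g2^n/n$ disjoint paths in $Q_n$, each with at least $\alpha n$ vertices, and a set $T\subseteq\Omega$ consisting of one vertex from each path, such that $T\times\{\gamma_1\}$ is linked in $Q_n[\Omega]\bx\Gamma$.
\end{proposition}

We call these paths {\it columns}, and the vertices of $T$ {\it ports}.

As $C$ may be large, a typical geodesic may well meet $Z$. However, if the geodesic is cut into pieces of a suitable length, then for every piece most nearby translates avoid $Z$. The next lemma finds that length. A {\it random walk} in $Q_n$ has independent uniform directions and, unless a start is specified, a uniform start.

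\begin{lemma}\label{lem:scale}
For every $\eta>0$ and every function $F\colon\mathbb N\to\mathbb N$ there is $L_0$ with the following property. For every $n$ and every $Z\subseteq V(Q_n)$, of density $\mu:=|Z|/2^n$, there are integers $j\ge10$ and $L$ with $\max\{F(j),2j\}\le L\le L_0$ such that
\[\mathbb P(B+s\text{ and }B+s'\text{ both meet }Z)\le\eta L\mu .\]
Here $B$ is a random walk with $L$ steps, each of $s,s'$ is a sum of $j$ uniformly random unit vectors, and all choices are independent.
\end{lemma}

\begin{proof}
Put $\xi:=\min\{1,\eta/8\}$ and $j_1:=10$, and recursively $L_i:=\max\{F(j_i),2j_i\}$ and $j_{i+1}:=j_i+L_i$. For $z\in Z$, let $a_i(z)$ be the expected number of visits to $Z$, at times $0,\ldots,2j_i-1$, of a random walk from $z$. Then $1\le a_1(z)\le a_2(z)\le\cdots$. At scale $i$, call $z$
\begin{itemize}
\item {\it sticky} if $a_i(z)\ge1/\xi$;
\item {\it thin} if it is not sticky and $a_{i+1}(z)-a_i(z)\le\xi$; and
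\item {\it exceptional} otherwise.
\end{itemize}
Each $z$ is exceptional at no more than $\xi^{-2}$ scales. So at one of the first $\ceil{\xi^{-3}}$ scales at most $\xi|Z|$ vertices are exceptional. Fix this scale $i$, and put $j:=j_i$ and $L:=L_i$.

The translate $B+s$ is again a random walk. It meets an exceptional vertex with probability at most $(L+1)\xi\mu$.

Extend this walk by $2j-1$ random steps. The expected number of its visits to $Z$ is then $(L+2j)\mu\le2L\mu$. Conditional on $B+s$ meeting a sticky vertex, the expected number is at least $1/\xi$, by the Markov property. Hence $B+s$ meets a sticky vertex with probability at most $2L\xi\mu$.

Finally, condition on the $k$th vertex of $B+s$ being a given thin vertex $z$. The $k'$th vertex of $B+s'$ is then distributed as the position at time $2j+|k-k'|$ of a random walk from $z$. These times lie between $2j_i$ and $2j_{i+1}-1$, and each arises at most twice. So $B+s'$ meets $Z$ with conditional probability at most $2\xi$. Summing over $k$ and $z$ gives at most $2(L+1)\xi\mu$.

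The three contributions add up to at most $8L\xi\mu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ports}]
Put $\eta:=\varepsilon/100$ and $\mu:=|Z|/2^n\le C/n$. Let $p(j)$ be the least integer with $2^{p(j)}\ge j/\eta$. Apply Lemma~\ref{lem:scale} with $\eta^5/C$ in place of $\eta$ and with
\[F(j):=\ceil{Cj\,2^{2p(j)+6}/\eta^4}.\]
This yields $j$, $L$ and $p:=p(j)$, all bounded in terms of $\varepsilon$ and $C$. Asymptotic notation refers to $n\to\infty$, with constants depending only on $\varepsilon$, $C$ and $\Gamma$. Put
\[r:=2^p\ceil{n^{1/3}},\qquad\Delta:=r^j,\qquad\theta:=\eta2^{-p-3}.\]

We shall choose a set $I$ of $r$ directions. Given $I$, fix a linear map $\varphi\colon\F_2^n\to\F_2^p$ that vanishes on $e_a$ for $a\notin I$ and takes every value equally often on the vectors $e_a$ with $a\in I$. A {\it shift} is one of the $\Delta$ sequences $\sigma=(a_1,\ldots,a_j)\in I^j$. For a vertex $v=(x,\gamma)$ of $Q_n\bx\Gamma$, write $v+\sigma:=(x+e_{a_1}+\cdots+e_{a_j},\gamma)$. The {\it $\sigma$-walk} from $v$ goes to $v+\sigma$ using the directions $a_1,\ldots,a_j$ in order. We say that $v$ lies {\it over} a set $A\subseteq V(Q_n)$ if $x\in A$. Edges between layers are given the direction $*$.

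Two facts about shifts will be used repeatedly. For a uniform shift and $1\le i\le j$, the value $\varphi(e_{a_1}+\cdots+e_{a_i})$ is uniform. Also, only $O(r^{j/2})$ shifts have a given sum, since a direction that occurs in the shift but not in the sum occurs at least twice.

\medskip
{\bf The first step is to define routes and show that most of them are good.}
A {\it route} from $x\in V(Q_n)$ to $(y,\gamma)$ runs from $(x,\gamma_1)$ to $(x,\gamma)$ along a fixed $\gamma_1-\gamma$ path of $\Gamma$, and then to $(y,\gamma)$ along a geodesic in the layer $\gamma$. In a {\it random route} from $x$, first the end and then the geodesic are chosen uniformly. The {\it marks} of a route are its two ends and the vertices reached after $L,2L,\ldots$ steps of the geodesic. The subpaths between consecutive marks are its {\it blocks}. A route from $x$ is {\it good} if the following hold.
\begin{enumerate}
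\item[(G1)] We have $x\in\Omega$, and every block has at most one step with direction in $I$ and at least one with direction in $[n]\setminus I$.
\item[(G2)] For every block $B$, there are at most $\eta\Delta$ shifts $\sigma$ such that $B+\sigma$ has a vertex over $Z$.
\item[(G3)] From every mark, a walk with $2j$ independent uniform directions from $I$ has a vertex over $Z$ with probability at most $\theta$.
\end{enumerate}

Choose $x$ and $I$ uniformly and independently, and take a random route from $x$. The directions of its geodesic form an initial segment, of binomial length, of a uniform permutation of $[n]$. Condition (G1) fails with probability $o(1)$, by Lemma~\ref{lem:giant} and because $r^2=o(n)$.

For (G2), consider the $k$th block. Its projection to $Q_n$ is contained in the walk $B$ determined by the $k$th group of $L$ entries of the permutation, read cyclically. Let $\sigma,\sigma'$ be independent uniform shifts. The $L+2j$ directions of $B$, $\sigma$ and $\sigma'$ are within total variation distance $o(1)$ of independent uniform elements of $[n]$. The start of $B$ is uniform and independent of them, so for any values of these directions $B+\sigma$ meets $Z$ with probability at most $(L+1)\mu$. By Lemma~\ref{lem:scale}, both $B+\sigma$ and $B+\sigma'$ therefore meet $Z$ with probability at most $(\eta^5/C+o(1))L\mu$. This probability is the expected square of the proportion of shifts for which $B+\sigma$ meets $Z$. There are at most $n/L+1$ blocks, so by Markov's inequality (G2) fails with probability at most $\eta^3+o(1)$.

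There are at most $n/L+2$ marks, each lying over a uniform vertex. Hence (G3) fails with probability at most $(n/L+2)(2j+1)\mu/\theta\le\eta^3+o(1)$.

By averaging, we can now fix $I$ and a coset $R_0$ of $\ker\varphi$ such that a random route from a uniform vertex of $R_0$ is good with probability at least $1-3\eta^3$. Let $R_1$ be another coset, and put $R:=R_0\cup R_1$.

\medskip
{\bf The second step is to choose the columns and the ports.}
Let $q$ be the least integer for which
\[N:=|R_0|/q\le(1-\varepsilon/2)\,2g2^n/n .\]
Then $q\ge2^{-p}n/(2g)$, which provides $\alpha$. The set $R_0$ is a disjoint union of $(n-r)$-dimensional subcubes. Cut a Hamiltonian path of each into paths with $q$ vertices, ignoring any remainder. This gives $(1-\varepsilon/2-o(1))2g2^n/n$ columns.

For a vertex $v$ of $Q_n\bx\Gamma$ and a direction $a\in[n]\cup\{*\}$, define three functions of a route:
\begin{itemize}
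\item $f_v$, the number of pairs $(B,\sigma)$ of a block and a shift with $v\in B+\sigma$;
\item $f_{v,a}$, the number of those pairs in which $B$ has a step in direction $a$; and
\item $h_v$, the number of pairs $(c,\sigma)$ of a mark and a shift with $v=c+\sigma$.
\end{itemize}
Their values are $O(r^{j/2})$, as a route has $O(1)$ vertices within distance $j$ of $v$.

Choose a uniform port in each column, independently, and a random route from each port. For each of our functions, the expected total over these routes is at most $N$ times the expectation for a random route from a uniform vertex of $R_0$. The translate of the latter route by a uniform shift is a random route from a uniform vertex of $Q_n$, whose law is translation invariant. In a given layer, a random route has on average at most $(1+1/L)n/(2g)+O(1)$ incidences between blocks and vertices, and at most $n/(2gL)+O(1)$ marks. At most one block has a step in direction $a$. Multiplying by $N\Delta2^{-n}$, we find that the expected totals of $f_v$, $h_v$ and $f_{v,a}$ are at most
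\begin{equation}\label{eq:means}
(1-\varepsilon/2)(1+\eta)\Delta,\qquad\Delta/L,\qquad\Delta/r,
\end{equation}
respectively; the last total is in fact $O(\Delta/n)$.

Here and below we use Lemma~\ref{lem:chernoff} with $b=O(r^{j/2})$ and $\lambda\ge\Delta/r$. Since $j\ge10$, the ratio $\lambda/b$ is at least a constant times $n^{4/3}$. A union bound over $O(n2^n)$ functions thus leaves a failure probability of $o(1)$.

Apply the lemma to the conditional expectations given the ports. With probability $1-o(1)$, the ports are such that all the conditional expected totals are at most $1+\eta$ times the values in \eqref{eq:means}. Call a port {\it bad} if a random route from it is good with probability less than $1-\eta$. The expected number of bad ports is at most $3\eta^2N$, so with probability at least $1-3\eta$ there are at most $\eta N$ of them. Fix ports with both properties, and discard the bad ones together with their columns. At least $(1-\varepsilon)2g2^n/n$ ports remain. They form the set $T$, and $T\subseteq\Omega$ by (G1).

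\medskip
{\bf The third step is to choose routes for given pairs.}
Let disjoint pairs of ports be given. For each pair, independently, choose random routes from its two ports to a common uniform end, conditional on both routes being good. The conditioning multiplies expectations by at most $1/(1-2\eta)$. By Lemma~\ref{lem:chernoff} we can fix the routes so that the totals, for which we keep the same symbols, satisfy
\begin{equation}\label{eq:totals}
f_v\le(1-\varepsilon/3)\Delta,\qquad h_v\le2\Delta/L,\qquad f_{v,a}\le2\Delta/r
\end{equation}
for all $v$ and $a$. The two routes of a pair form a walk between its ports, which we orient. Their common end counts as one mark. Other marks are regarded as distinct even when they sit at the same vertex, and likewise for blocks. Each mark is the first end of at most one block and the last end of at most one block.

\medskip
{\bf The fourth step is to move the marks to distinct vertices.}
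We give each mark $c$ a {\it station} $c^*$ and a walk $K_c$ from $c$ to $c^*$, its {\it connector}. The stations will be distinct, will lie over $R$, and will have the following property.
\begin{enumerate}
\item[(S)] There are at most $\eta\Delta$ shifts $\sigma$ for which $K_c+\sigma$ or the $\sigma$-walk from $c^*$ has a vertex over $Z$.
\end{enumerate}
In particular, no station will lie over $Z$.

If $c$ is the initial mark of a route, put $c^*:=c$ and let $K_c$ be trivial; then (S) follows from (G3). We treat the other marks one at a time. For such a mark $c$, the connector is the $\tau$-walk from $c$, where $\tau$ is uniform among the shifts for which (S) holds and $c+\tau$ lies over $R_1$ and is not yet a station. Counting only the marks treated so far, let
\begin{itemize}
\item $k_v$ be the number of pairs $(c,\sigma)$ with $v\in K_c+\sigma$; and
\item $k_{v,a}$ be the number of those pairs in which $K_c$, or a block with end $c$, has a step in direction $a$.
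\end{itemize}
We abandon the process if some $k_v$ exceeds $2^{-p-2}\Delta$.

Suppose that the process is still running when it reaches $c$. Exactly $2^{-p}\Delta$ shifts take $c$ over $R_1$. At most $k_c\le2^{-p-2}\Delta$ shifts take it to an earlier station. The two walks in (S) are contained in the walks from $c$ that follow $\sigma$ and then $\tau$, or $\tau$ and then $\sigma$. So by (G3) and Markov's inequality, (S) fails for at most $(2\theta/\eta)\Delta=2^{-p-2}\Delta$ shifts $\tau$. It follows that a choice is available, and that each shift is chosen with conditional probability at most $2^{p+1}/\Delta$.

If one fixed shift $\tau$ were used for all marks, then \eqref{eq:totals} would give $k_v\le2(j+1)\Delta/L$. Hence Lemma~\ref{lem:chernoff} applies to the increments of $k_v$ with $\lambda=2^{p+2}(j+1)\Delta/L$. In the same way it applies to $k_{v,a}$ with $\lambda=O(\Delta/r)$: at most $j\Delta/r$ shifts $\tau$ contain $a$, and the contribution of the blocks with a step in direction $a$ is controlled by the last bound in \eqref{eq:totals}. The trivial connectors add at most $h_v$ to $k_v$ and at most $f_{v,a}$ to $k_{v,a}$. Thus, with probability $1-o(1)$,
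\begin{equation}\label{eq:connectors}
k_v\le2^{p+4}j\Delta/L\le2^{-p-2}\Delta\le\eta\Delta\qquad\text{and}\qquad k_{v,a}=O(\Delta/r)
\end{equation}
for all $v$ and $a$, and the process is never abandoned. Fix such an outcome.

\medskip
{\bf The last step is to move the blocks apart.}
Let $B$ be a block with first end $c$ and last end $c'$, and let $\sigma$ be a shift. Let $E(B,\sigma)$ be the union of
\begin{itemize}
\item the {\it body}, which is the vertex set of $(K_c\cup B\cup K_{c'})+\sigma$; and
\item two {\it legs}, which consist of the vertices at positions $1,\ldots,j-1$ of the $\sigma$-walk from $c^*$ and of the $\bar\sigma$-walk from $c'^*$, where $\bar\sigma$ is $\sigma$ reversed.
\end{itemize}
The set $E(B,\sigma)\cup\{c^*,c'^*\}$ is connected. Define a hypergraph whose vertices are the blocks and the vertices of $Q_n\bx\Gamma$. It has an edge $\{B\}\cup E(B,\sigma)$ whenever no vertex of $E(B,\sigma)$ lies over $Z\cup R$. Edges have bounded size. We check the other hypotheses of Theorem~\ref{thm:DP}.

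{\it Degrees of blocks.} By (G2) and (S), at most $4\eta\Delta$ shifts are excluded on account of $Z$. By (G1), the map $\varphi$ takes at most $2j+2$ values on $K_c\cup B\cup K_{c'}$, and the legs have $2j-2$ positions. So at most $4j\,2^{1-p}\Delta\le8\eta\Delta$ shifts are excluded on account of $R$. Every block has degree at least $(1-12\eta)\Delta$.

{\it Degrees of other vertices.} A vertex $v$ lies in at most $f_v+2k_v$ bodies. If $v$ occupies a given position of a given leg, then $\sigma$ determines the station, and hence the block. The station must lie over $R$, which leaves at most $2^{1-p}\Delta$ shifts. So $v$ lies in at most $2j\,2^{1-p}\Delta\le4\eta\Delta$ legs. By \eqref{eq:totals} and \eqref{eq:connectors}, its degree is at most $(1-\varepsilon/3+6\eta)\Delta\le(1-27\eta)\Delta$.

{\it Common edges.} We show that any two vertices of the hypergraph lie in $O(\Delta/r)$ edges. For a block $B$ and a vertex $v$ this is clear: once the position of $v$ in $E(B,\sigma)$ is fixed, one entry of $\sigma$ is determined by the others. So let $v\ne v'$ be vertices of $Q_n\bx\Gamma$.

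Suppose that one of them, say $v$, occupies position $i$ of a leg; by symmetry, take it to be the first leg. If both lie on that leg, let $v$ be the earlier one. The first $i$ entries of $\sigma$ determine the station and the block. Each of the $O(1)$ possible positions of $v'$ involves a later entry of $\sigma$, which is then determined by the other entries. This leaves $O(\Delta/r)$ edges.

Suppose instead that both lie in the body. Choose a direction $a$ in which $v$ and $v'$ differ, outside $I$ if possible; vertices in different layers differ in direction $*$. The edges for which $B$ has a step in direction $a$ number at most $f_{v,a}+2k_{v,a}$. For any other edge, a connector has such a step. Then $a\in I$, and so $v$ and $v'$ differ only in directions from $I$. By (G1), it is impossible that one of them lies in $K_c+\sigma$ and the other in $K_{c'}+\sigma$. Hence both lie in $(B\cup K)+\sigma$ for a single connector $K$. This connector has a step in direction $a$, and $K+\sigma$ contains $v$ or $v'$. Such edges number at most $2k_{v,a}+2k_{v',a}$. All these quantities are $O(\Delta/r)$.

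Since $\Delta/r=\Delta^{1-1/j}$, Theorem~\ref{thm:DP} applies with $M=(1-27\eta)\Delta$ and $\beta=1/(2j)$. It selects one set $E(B,\sigma)$ for every block. These sets are pairwise disjoint and contain no station, no vertex of $T\times\{\gamma_1\}$, and no vertex over $Z$. For each given pair, the selected sets and the stations along its walk form a connected set containing the pair. Different pairs receive disjoint sets, and these avoid the unpaired ports. Each such set contains a vertex over $\Omega$ and none over $Z$, so it lies entirely over $\Omega$. A path inside each of them completes the linkage.
\end{proof}

\section{Connectivity of cubical polytopes}

In this section $P$ is a cubical $d$-polytope with $d\ge17$, and $G:=G(P)$.

Let $S\subseteq V(G)$, with $|S|$ small for $Q_{d-2}$. The main components of two opposite ridges in a facet are adjacent. So, after the removal of $S$, each facet has a component with more than $7/8$ of its vertices, and this component contains the main component of every ridge in that facet. Any two facets are joined by a sequence of facets in which consecutive members share a ridge. Therefore a single component $D(S)$ of $G-S$ contains more than $7/8$ of the vertices of every ridge and every facet.

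The set $S$ separates $X$ from half of some facet exactly when $X\cap D(S)=\emptyset$. Thus, when $|X|$ is small for $Q_{d-2}$,
\begin{equation}\label{eq:confined}
X\text{ is confined}\iff X\cap D(S)=\emptyset\text{ for some }S\text{ with }|S|<|X|.
\end{equation}
In other words, $X$ is unconfined if and only if it escapes to a ridge.

\begin{remark}
Unconfined sets are plentiful. Let $X$ be unconfined, with $|X|+1$ small for $Q_{d-2}$, and let $S$ be its cut from Lemma~\ref{lem:uncross}. Then $X\cup\{x\}$ is unconfined for every $x\in D(S)$, because a set confining it would be a minimum cut for $X$.
\end{remark}

A facet has only $2^{d-1}$ vertices. To reach the constant $2$ we need a product with almost $2^d$ vertices.

\begin{lemma}\label{lem:product}
For $2\le i<d$, the graph $G$ contains $Q_{d-i}\bx\Gamma$ for some tree $\Gamma$ with $2^i-1$ vertices, in such a way that every layer is the graph of a face.
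\end{lemma}

\begin{proof}
Fix a $(d-i)$-face $K$. Every proper face $J\supseteq K$ is combinatorially a product $K\times[0,1]^h$, with $K$ at $(0,\ldots,0)$. Let $K_J$ be the copy of $K$ at $(1,\ldots,1)$. For each vertex $v$ of $K_J$, the smallest face containing $K$ and $v$ is $J$. Hence the faces $K_J$ are pairwise disjoint. If $J'\supseteq K$ is a facet of $J$, then corresponding vertices of $K_{J'}$ and $K_J$ are adjacent.

So $G$ contains the product of $Q_{d-i}$ with the Hasse diagram of the proper faces containing $K$. This diagram is connected. Together with $P$, these faces form the face lattice of an $(i-1)$-polytope, so there are at least $2^i-1$ of them. Take a subtree of that order.
\end{proof}

We turn to the vertices that a small set can cut off.

\begin{lemma}\label{lem:star}
Let $|S|$ be small for $Q_{d-2}$, and let $v\notin S\cup D(S)$. Then
\[|S|\ge\deg v+\Bigl(\frac{7(d-2)}{16}-1\Bigr)|N(v)\setminus S|.\]
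In particular $|S|\ge\deg v$, with equality only if $S=N(v)$.
\end{lemma}

\begin{proof}
Put $n:=d-2$. For each $u\in N(v)\setminus S$, choose a facet containing the edge $vu$, and let $R_u$ be the ridge of $P$ in that facet which contains $u$ but not $v$. Take a uniform geodesic in $R_u$ from $u$ to a uniform vertex of $R_u$. With probability more than $7/8$ it ends in $D(S)$, and then it meets $S$, because $u\notin D(S)$.

Let $z\in S$ lie in $R_u$, at distance $i\ge1$ from $u$ in $R_u$. The smallest face containing $v$ and $z$ is an $(i+1)$-cube, and $u$ is one of the $i+1$ neighbours of $v$ in it. So $z\notin N(v)$, the number $i$ depends only on $z$, and $z$ lies in at most $i+1$ of the ridges $R_u$. The expected number of our geodesics through $z$ is thus at most
\[\frac{i+1}{\binom ni}\cdot2^{-n}\sum_{h\ge i}\binom nh .\]
For $i\le n-2$ the first factor is at most $2/n$. For $i\ge n-1$ the product equals $(n+1)2^{-n}\le2/n$. Hence $\frac78|N(v)\setminus S|\le\frac2n|S\setminus N(v)|$, which is the assertion.
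\end{proof}

For separators of minimum cardinality, the next lemma is part of the main theorem of \cite{BPUconn}. Note that $2d-2$ is small for $Q_{d-2}$, by Lemma~\ref{lem:giant}.

\begin{lemma}\label{lem:one}
If $|S|\le2d-3$, then at most one vertex lies outside $S\cup D(S)$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:two}
|N(\{u,u'\})|\ge2d-2\qquad\text{for all distinct vertices }u,u'.
\end{equation}
This is clear if $u$ and $u'$ have no common neighbour, so let $w$ be one. Let $A$ be the set of vertices opposite to $w$ in the 2-faces containing the edge $uw$, and define $A'$ likewise for $u'w$. By Remark~\ref{rmk:cubical}, each set has at least $d-1$ members. None of these is equal or adjacent to $w$, so all belong to $N(\{u,u'\})\setminus\{w\}$. If $w'\in A\cap A'$, then $uwu'w'$ is the smallest face containing $u$ and $u'$. Hence $|A\cap A'|\le1$, and \eqref{eq:two} follows.

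Let $U:=V(G)\setminus(S\cup D(S))$ and suppose that $|U|\ge2$. A vertex of $U$ has at most two neighbours in $U$; otherwise Lemma~\ref{lem:star} would give $|S|\ge d-3+21(d-2)/16>2d-3$. If no vertex of $U$ has two neighbours in $U$, then $G[U]$ has an isolated edge or two isolated vertices, and \eqref{eq:two} gives $|S|\ge2d-2$. So some $v\in U$ has neighbours $u,u'\in U$. At most three vertices of $N(\{u,u'\})$ lie in $U$, so at least $2d-5$ lie in $S$. Moreover $v$ has at least $d-2$ neighbours in $S$, and these belong to the other colour class of $G$. Then $|S|\ge3d-7$, a contradiction.
\end{proof}

\section{Linkedness of cubical polytopes}

\subsection{Unconfined sets}

We prove Theorem~\ref{thm:main}(i) in a form that also locates the paths.

\begin{proposition}\label{prop:main}
Let $X$ be an unconfined set in a cubical $d$-polytope $P$. Suppose that either
\begin{enumerate}[(a)]
\item $|X|\le(2-6\varepsilon)2^d/d$, where $0<\varepsilon<1/3$ and $d$ is large in terms of $\varepsilon$; or
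\item $|X|\le3\cdot2^{\floor{(d-9)/2}}$ and $d\ge17$.
\end{enumerate}
Then $|X|$ is small for $Q_{d-2}$, and any disjoint pairs from $X$ can be joined by disjoint paths whose inner vertices lie in $D(X)$.
\end{proposition}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:giant}.

{\bf Assume (a).} Fix $i$ with $2^{1-i}\le\varepsilon$, and put $n:=d-i$ and $g:=2^i-2$. Then $|X|\le(1-2\varepsilon)2g2^n/n$. Take the product $Q_n\bx\Gamma$ from Lemma~\ref{lem:product}; there are only finitely many possible trees $\Gamma$. Let $\gamma_0$ be a leaf of $\Gamma$ and $\gamma_1$ its neighbour. For $|S|\le|X|$, the component $D(S)$ misses only $o(2^n)$ vertices of any facet, and so it contains the main component of every layer. By \eqref{eq:confined}, the set $X$ escapes to the layer $\gamma_0$.

Take $Z$, $\Omega$ and $G'$ from Lemma~\ref{lem:clear}. Apply Proposition~\ref{prop:ports} to $\Gamma-\gamma_0$, with $C=2g^2$, to obtain columns and a set $T$ of ports.

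Let $S\subseteq V(G')$ with $|S|<|X|$. At least $2\varepsilon g2^n/n$ columns have their copy in the layer $\gamma_0$ disjoint from $S$. These copies cover at least $2\varepsilon g\alpha2^n$ vertices, so one of them meets the main component of the layer minus $S$, and hence lies in it. Since $X$ escapes in $G'$, the set $S$ does not separate $X$ from $T\times\{\gamma_0\}$ in $G'$. Menger's theorem now gives $|X|$ disjoint paths in $G'$ from $X$ to $T\times\{\gamma_0\}$.

Extend each path by one edge to $T\times\{\gamma_1\}$, and join the new ends in the required pairs within $Q_n[\Omega]\bx(\Gamma-\gamma_0)$, which is disjoint from $G'$. We obtain disjoint paths joining the given pairs, with no inner vertex in $X$. Each has an inner vertex in $\Omega\times\{\gamma_1\}$. This set is connected, avoids $X$ and contains most of a layer, so it lies in $D(X)$. Hence all inner vertices lie in $D(X)$.

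{\bf Assume (b).} View a facet as $Q_n\bx\Gamma$, where $n:=d-2$ and $\Gamma$ is an edge $\gamma_0\gamma_1$, and take $Z$, $\Omega$ and $G'$ from Lemma~\ref{lem:clear}. Put $a:=\floor{(n-1)/2}$, so that $|X|\le\frac38 2^a$. The sets
\[\bigl(\{x\}\times\F_2^a\times\{0\}\bigr)\cup\bigl(\F_2^a\times\{x\}\times\{1\}\bigr),\qquad x\in\F_2^a,\]
multiplied by $\F_2$ if $n$ is even, partition $Q_n$ into $2^a$ connected, pairwise adjacent sets of equal size. At least $5/8$ of them avoid $Z$. Their union is connected, so it lies in $\Omega$. Use these sets in place of the columns, with any one vertex of each as its port. The ports are linked in $Q_n[\Omega]$, since two of them can be joined inside the union of their sets. After any $|X|$ of these sets are discarded, the rest still cover a quarter of $Q_n$, whereas a main component misses less than an eighth. The last two paragraphs of case (a) therefore apply again.
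\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) follows from Proposition~\ref{prop:main}(a).

For (ii), let {\it level} $i$ of the $d$-cube be the set of vertices with $i$ ones. Let $\rho$ be the least integer with $\binom d\rho>2^d/(d+1)$, and let $X$ be the union of the levels $\rho$ and $d-\rho$. For large $d$ we have $\rho<d/2$, and $\rho/d\to1/2$. Hence $\binom d\rho/\binom d{\rho-1}\to1$, and $|X|=(2+o(1))2^d/d$. Pair each terminal with its opposite vertex. A linkage would consist of $\binom d\rho$ disjoint paths with at least $d+1$ vertices each, and the cube has too few vertices for that.

It remains to see that $X$ is unconfined. The minimum cut $S$ given by Lemma~\ref{lem:uncross} is unique, and so it is invariant under permutations of the coordinates. Thus $D(S)$ is a union of consecutive levels. It avoids $X$ and contains most vertices, so these levels lie strictly between $\rho$ and $d-\rho$. Then $S=N(D(S))$ consists of two levels, each with at least $\binom d\rho$ vertices, and $|S|\ge|X|$.
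\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:code}]
Let $X$ be such a set. Since $|X|\le2^d/(d+1)$, it suffices to prove that $X$ is unconfined. Let $S$ be a minimum cut for $X$, so that $S=N(D(S))$. Put $S':=S\setminus X$, and let $U$ be the set of vertices outside $S\cup D(S)$.

Consider a terminal $x\in N(U)$ with no neighbour in $S'$. Its neighbours lie in $U$ and $D(S)$, with at least one in each. A neighbour in $U$ and a neighbour in $D(S)$ have a second common neighbour, which must lie in $S'$. So at least $d-1$ vertices of $S'$ are at distance two from $x$. Every vertex is adjacent to at most one terminal and is at distance two from at most $d/2$ terminals. It follows that $|X\cap N(U)|\le2|S'|$, and so $|N(U)|\le3|S'|$.

The closed neighbourhoods of the terminals in $U$ are disjoint subsets of $U\cup N(U)$. By Theorem~\ref{thm:harper}, $(d+1)|X\cap U|=O(\sqrt d\,|S'|)$. For large $d$ we get $|X\cap U|\le|S'|$, and therefore $|X|\le|S|$.
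\end{proof}

\subsection{Arbitrary sets}

For $d\ge17$, let $m(d)$ be the largest integer $m\le2^{d+1}/d$ that is small for $Q_{d-2}$ and such that the conclusion of Proposition~\ref{prop:main} holds for all unconfined sets of at most $m$ vertices in all cubical $d$-polytopes. By that proposition and Lemma~\ref{lem:giant},
\[m(d)=(2-o(1))2^d/d\qquad\text{and}\qquad m(d)\ge3\cdot2^{\floor{(d-9)/2}}\ge2d-2 .\]

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Let $X$ consist of $k$ disjoint pairs, where $2k\le\min\{\delta+1,m(d)\}$. We may assume that $X$ is confined, so that $X\cap D(S)=\emptyset$ for some $S$ with $|S|<2k$. The set $X\setminus S$ is nonempty. By Lemma~\ref{lem:star}, $|S|=\delta=2k-1$, and every vertex of $X\setminus S$ has neighbourhood $S$.

The same lemma shows that the removal of fewer than $\delta$ vertices leaves the graph connected, so $S$ is unconfined. Hence the pairs contained in $S$ can be joined by disjoint paths with inner vertices in $D(S)$. A pair with exactly one vertex in $S$ is an edge. If $b\ge1$ pairs are disjoint from $S$, then $|S\setminus X|=|X\setminus S|-1\ge2b-1\ge b$, and we join each of them through its own vertex of $S\setminus X$.
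\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The condition is plainly necessary. Suppose that it holds, and let $X$ be the set of terminals. As $|X|\le2d-2\le m(d)$, we may assume that $X$ is confined. Let $S$ be a minimum cut for $X$. By Lemma~\ref{lem:one}, $X=S\cup\{v\}$ for a vertex $v$ with $N(v)\subseteq S$. All neighbours of $v$ are terminals, so $v$ is adjacent to its partner. Use this edge for that pair.

The set $S$ is unconfined. Indeed, if $S\cap D(S')=\emptyset$ and $|S'|<|S|$, then also $v\notin D(S')$, because $N(v)\subseteq S$; and then $S'$ would be a smaller cut for $X$. So the remaining pairs, which lie in $S$, can be joined by disjoint paths with inner vertices in $D(S)$. These paths avoid $v$ and its partner.

For $k=d$, take in the $d$-cube the vertices $s_1:=0$ and $s_2:=e_1+e_2$, their $2d-3$ neighbours other than $e_1$, and the vertex $(1,\ldots,1)$. Each of these $2d$ terminals has a nonterminal neighbour. Pair $s_1$ with $e_1+e_2+e_3$, pair $s_2$ with $e_3$, and pair the rest arbitrarily. Then the paths from $s_1$ and from $s_2$ both need the vertex $e_1$.
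\end{proof}

\end{document}
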